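\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{\bf\Large A short proof of the characterization of good claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is \emph{good} if the greedy algorithm colours each of its
  connected induced subgraphs optimally, whenever the vertices are taken
  in an order whose initial segments are connected. Le and Trotignon
  characterized the good claw-free graphs by twelve families of minimal
  forbidden induced subgraphs. We give a short proof of their theorem.
  It passes to edge colourings of triangle-free multigraphs, where it
  uses one spanning tree and a parity argument on the edges of colour~1.
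\end{abstract}

\section{Introduction}

Given an order of the vertices of a graph $G$, the \emph{greedy
algorithm} colours them one at a time, each with the least positive
integer that appears on none of its earlier neighbours. The result is
\emph{optimal} if it uses $\chi(G)$ colours. A \emph{cograph} is a graph
with no induced path $P_4$ on four vertices. For these graphs the order
is irrelevant.

\begin{theorem}[see \cite{CS79}]
  \label{th:cograph}
  The greedy algorithm colours a cograph optimally in every order.
\end{theorem}

An order is \emph{connected} if each of its initial segments induces a
connected graph. Following~\cite{LT18}, we call $G$ \emph{good} if all
connected orders of all connected induced subgraphs of $G$ yield optimal
colourings, and \emph{bad} otherwise. A bad graph whose proper induced
subgraphs are good is \emph{minimally bad}.

Connected orders were studied by Hertz and de Werra~\cite{HW89}, who
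showed that fish-free parity graphs are good, and by Babel and
Tinhofer~\cite{BT94}. The existence of at least one optimal connected
order is investigated in~\cite{BBD23} for perfect graphs and
in~\cite{BGM21} for line graphs.

Le and Trotignon~\cite{LT18} determined all minimally bad graphs that are
\emph{claw-free}, that is, have no induced $K_{1,3}$. Their proof, the
only earlier one that we know of, develops a series of lemmas on bad
orders of a minimal counterexample. It then excludes five configurations
(caps, even birdcages, odd birdcages, flowers and suns) by separate
colouring arguments, reduces the problem to these configurations, and
concludes with the theorem of Hertz and de Werra and a theorem on
distance-hereditary graphs. The proof given here needs none of these
steps. Theorem~\ref{th:cograph} is the only result that we use without
proof.

\subsection*{The main result}

Graphs are finite and simple. Multigraphs may have parallel edges but
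have no loops. The \emph{line graph} $L(H)$ of a multigraph $H$ has
vertex set $E(H)$, two edges being adjacent when they have a common end.
Line graphs are claw-free, and subgraphs of $H$, induced or not,
correspond to induced subgraphs of $L(H)$.

Paths, cycles and triangles of a multigraph are those of its underlying
simple graph, and they need not be induced. They are \emph{even} or
\emph{odd} according to their number of edges. A \emph{theta} is the
union of three internally disjoint paths between two vertices, its
\emph{ends}. A \emph{pendant edge at $v$} joins $v$ to a new vertex. A
\emph{tail at $v$} consists of an edge from $v$ to a new vertex $u$ and
two pendant edges at $u$. Consider the following families of multigraphs.

\begin{itemize}[itemsep=1pt, leftmargin=3em]
\item[$R_1$:] An odd cycle of length at least 5 with one edge doubled.
\item[$R_2$:] A cycle with pendant edges at two consecutive vertices.
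\item[$R_3$:] A cycle of length at least 4 with pendant edges at two
  vertices at distance~2.
\item[$R_4$:] The graph $K_{2,3}$.
\item[$R_5$:] An even cycle with one edge doubled, and a pendant edge at
  a vertex at distance at least 2 from both ends of that edge.
\item[$R_6$:] A cycle of length 4 with one edge doubled, and a pendant
  edge at a vertex that is not an end of that edge.
\item[$R_7$:] A theta whose paths do not all have the same parity.
\item[$R_8$:] A theta with odd paths, and a pendant edge at an internal
  vertex of one path.
\item[$R_9$:] A theta with even paths, and a pendant edge at an internal
  vertex that cuts its path into two even paths.
\item[$R_{10}$:] A theta with even paths, and pendant edges at two
  internal vertices of different paths, each of which cuts its path into
  two odd paths.
\item[$R_{11}$:] An odd cycle with a tail.
\item[$R_{12}$:] An even cycle with a tail at one vertex and a pendant
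  edge at another, these two vertices cutting the cycle into even paths.
\end{itemize}

In $R_7,\dots,R_{10}$ and $R_{12}$, we require the vertices of degree 3
that lie on the theta or on the cycle to be pairwise at distance at
least~3. The \emph{obstructions} are the graphs $F_i=L(R_i)$,
$1\le i\le 12$.

When the cycle is a triangle, $F_2$ is the \emph{gem} (a $P_4$ with a
vertex adjacent to all of it) and $F_{11}$ is the \emph{fish}. The fish
is also the line graph of the triangle-free multigraph $R_{11}^*$,
obtained from a path $w'wx$ by doubling $wx$ and adding a tail at $x$.
Note that identifying the two vertices of degree 1 of a tail does not
change the line graph.

In~\cite{LT18} the obstructions are presented by drawings, with written
conditions on the lengths of paths. The description above was
reconstructed from those conditions and from the use made there of each
family, rather than from the drawings. We prove both implications below
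for the list exactly as we have written it.

\begin{theorem}[Le and Trotignon \cite{LT18}]
  \label{th:main}
  A claw-free graph is good if and only if none of its induced subgraphs
  is an obstruction. Moreover, the minimally bad claw-free graphs are
  exactly the obstructions.
\end{theorem}

Section~\ref{s:prop} gives three facts on greedy edge colourings. In
Section~\ref{s:tame} we show that five conditions on a triangle-free
multigraph make its line graph good. In Section~\ref{s:proof} we obtain
these conditions from the absence of obstructions.

The passage to line graphs (Lemma~\ref{l:root}) is known, and combines
results of Alc\'on, Gutierrez and Milani\v{c}~\cite{AGM18} and of Kloks,
Kratsch and M\"uller~\cite{KKM95}. The five conditions are counterparts
of observations in~\cite{LT18} on how vertices attach to holes and
prisms, and the alternation of colours 1 and 2 along paths is also used
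there. The property of the tree in Lemma~\ref{l:tree} is close to the
notion of reachability of~\cite{BGM21}. Our contribution is the colouring
argument of Section~\ref{s:tame}.

\section{Some properties of greedy edge colourings}
\label{s:prop}

Let $H$ be a multigraph. The \emph{degree} $d(v)$ is the number of edges
at $v$. A \emph{fork} is a vertex with at least three distinct
neighbours. We say that $uv$ is \emph{multiple} if at least two edges
join $u$ and $v$. A neighbour $u$ of $x$ is \emph{light for $x$} if at
most one edge at $u$ is not incident with $x$, and \emph{heavy for $x$}
otherwise. So a fork is heavy for each of its neighbours.

For the rest of this section, $H$ is connected, has at least one edge,
and its edges are coloured greedily along a connected order of $L(H)$. A
vertex \emph{has} colour $c$ if some edge at it is coloured $c$, and
\emph{misses} $c$ otherwise. We use the following \emph{greedy property}
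constantly: if an edge has colour $c$, then no smaller colour is missed
by both of its ends.

\begin{lemma}
  \label{l:tree}
  $H$ has a rooted spanning tree $T$ with the following property. If an
  edge of $T$ of colour $c$ joins a parent $u$ to its child $v$, then
  every colour smaller than $c$ appears on an edge at $u$ that is not
  incident with $v$.
\end{lemma}

\begin{proof}
  Take as root an end of the first edge, and for every other vertex $v$
  put in $T$ the earliest edge at $v$. As the order is connected, the
  other end $u$ of this edge is the root or lies on an earlier edge. So
  $T$ is a spanning tree in which $u$ is the parent of $v$. When $uv$ is
  coloured, no edge at $v$ has been coloured yet, so all smaller colours
  are already present at $u$.
\end{proof}

We fix such a tree $T$. A \emph{leaf} is a vertex of degree 1 in $T$.

\begin{lemma}
  \label{l:leaf}
  \leavevmode
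  \begin{enumerate}[label=(\alph*)]
  \item A vertex that misses colour 1 is a leaf, and all its neighbours
    in $H$ have colour~1.
  \item If $x$ misses a colour $\alpha\ge 2$, then every edge of $T$
    from $x$ to a neighbour that is light for $x$ has colour smaller
    than $\alpha$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{l:tree}, a vertex with a child has colour 1. Together
  with the greedy property this gives (a). For (b), let $c$ be the colour
  of the edge, so that $c\neq\alpha$. If $x$ is the parent, then $x$ has
  the colours $1,\dots,c$. If the light neighbour is the parent, then
  $c\le 2$. In both cases $c<\alpha$.
\end{proof}

A vertex of a cycle $C$ \emph{escapes from $C$} if it has an edge of
colour 1 that goes to neither of its two neighbours along $C$. Such a
vertex is a fork.

\begin{lemma}
  \label{l:parity}
  Let $C$ be an even cycle in which exactly one vertex $v$ misses
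  colour~1. Then some vertex at odd distance from $v$ along $C$ escapes
  from $C$.
\end{lemma}

\begin{proof}
  Otherwise the edges of colour 1 match the $|C|/2$ vertices at odd
  distance from $v$ into the $|C|/2-1$ vertices of $C\setminus v$ at even
  distance from $v$.
\end{proof}

\section{Tame multigraphs}
\label{s:tame}

A multigraph is \emph{tame} if it is triangle-free and:
\begin{enumerate}[label=(T\arabic*), leftmargin=3.2em]
\item \label{t1} No two forks of a cycle are at distance 1 or 2 along it.
\item \label{t2} If an edge $uv$ of a cycle is multiple, then the cycle
  is even and contains no fork outside $\{u,v\}$.
\item \label{t3} If $xw$ is multiple and $w$ has a neighbour other than
  $x$, then every neighbour of $x$ other than $w$ is light for $x$.
\item \label{t4} If a fork $x$ has a neighbour that is heavy for $x$,
  then every cycle through $x$ is even, and has no other fork at even
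  distance from $x$ along it.
\item \label{t5} The three paths of a theta have the same parity. If an
  internal vertex of one of them is a fork, then it cuts that path into
  two odd paths, and no internal vertex of the other two is a fork.
\end{enumerate}
Every subgraph of a tame multigraph is tame.

\begin{lemma}
  \label{l:near}
  In a triangle-free multigraph satisfying \ref{t1} and \ref{t2}, let $x$
  be a fork on a cycle $C$. Then the neighbours of $x$ along $C$ are light
  for $x$, and the vertices at distance 2 from $x$ along $C$ have
  degree~2.
\end{lemma}

\begin{proof}
  None of these vertices is a fork by~\ref{t1}, and every multiple edge
  of $C$ is incident with $x$ by~\ref{t2}.
\end{proof}

In the next two lemmas, $H$ is tame, and is coloured as in
Section~\ref{s:prop}.

\begin{lemma}
  \label{l:gap}
  Let $x$ be a vertex of degree at least 3 that misses a colour $\alpha$.
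  Suppose that an edge of colour greater than $\alpha$ joins $x$ to a
  vertex $w$ that is light for $x$ and misses colour~1. Then $x$ is both a
  fork and a leaf.
\end{lemma}

\begin{proof}
  By Lemma~\ref{l:leaf}(a), $w$ is a leaf and $x$ has colour 1, so
  $\alpha\ge2$. By the greedy property, $w$ has an edge $ww'$ of colour
  $\alpha$. It is the only edge at $w$ that is not incident with $x$. Let
  $C$ be the cycle formed by $w$ and the path of $T$ from $x$ to $w'$, and
  let $xu$ be the first edge of that path. By Lemma~\ref{l:leaf}(a), all
  vertices of $C$ other than $w$ have colour~1.

  We first show that $x$ does not escape from $C$. We may assume that $x$
  is a fork. By Lemma~\ref{l:near}, $u$ is light for $x$, and $w'$ has
  degree 2, so its colours are 1 and $\alpha$. The colour $\gamma$ of $xu$
  is smaller than $\alpha$ by Lemma~\ref{l:leaf}(b), hence $w$ or $w'$ has
  colour $\gamma$. But $w$ misses $\gamma$, since all its edges except
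  $ww'$ are incident with $x$. So $\gamma=1$, as required.

  Lemma~\ref{l:parity} now shows that either $C$ is odd, or it contains a
  fork other than $x$ at even distance from $x$. By~\ref{t2}, neither $xu$
  nor $xw$ is multiple. Since $d(x)\ge3$, it follows that $x$ is a fork,
  and by~\ref{t4} all its neighbours are light for it. Both $w$ and $w'$
  have degree 2, and the only colour smaller than $\alpha$ present at
  either of them is 1. Therefore $\alpha=2$. By Lemma~\ref{l:leaf}(b),
  every edge of $T$ at $x$ has colour 1, so $x$ is a leaf.
\end{proof}

\begin{lemma}
  \label{l:end}
  Let $k\ge3$ be the maximum degree of $H$, and let $e=xy$ be an edge of
  colour $k+1$.
  \begin{enumerate}[label=(\alph*)]
  \item If $y$ is light for $x$, then $d(x)=k$ and $x$ misses exactly one
    colour in $\{1,\dots,k+1\}$. This colour appears on the edge at $y$
    that is not incident with~$x$.
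  \item One of $x$, $y$ is both a fork and a leaf.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $d(x),d(y)\le k$, each of $x$, $y$ misses a colour in
  $\{1,\dots,k\}$. By the greedy property, no such colour is missed by
  both. This gives (a).

  For (b), let $\alpha$ be the least colour missed by $x$ or $y$, say by
  $x$, and let $\beta\le k$ be a colour missed by $y$. Then
  $\alpha<\beta$. By the greedy property, there are edges $yz$, $xw$ and
  $ww'$ of colours $\alpha$, $\beta$ and $\alpha$ respectively, where
  $z\ne x$, $w\ne y$ and $w'\ne x$.

  \smallskip
  \noindent{\bf Case 1:} $\alpha\ge2$.

  Both $x$ and $y$ have colour 1. The edge of colour 1 at $x$ does not go
  to $w$. Otherwise $xw$ is multiple, while the edges of colours 1 and
  $\alpha$ at $y$ make $y$ heavy for $x$, contrary to~\ref{t3}.

  Suppose that $xy$ is not multiple. Then $x$ is a fork, because of its
  edges of colours 1, $\beta$ and $k+1$, and again $y$ is heavy for $x$.
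  Also $e\notin T$, since otherwise Lemma~\ref{l:tree} gives a vertex of
  degree at least $k+1$. So $xy$ lies on a cycle, contrary to
  Lemma~\ref{l:near}.

  Hence $xy$ is multiple, and $w$ is light for $x$ by~\ref{t3}. Every edge
  at $w$ other than $ww'$ goes to $x$, so $w$ misses colour 1. As $x$ has
  the three colours 1, $\beta$ and $k+1$, Lemma~\ref{l:gap} shows that $x$
  is a fork and a leaf.

  \smallskip
  \noindent{\bf Case 2:} $\alpha=1$.

  Now $x$ is a leaf, so we may assume that it is not a fork. Its only
  neighbours are then $y$ and $w$. If $xw$ is not multiple, then $x$ is
  light for $y$, and $d(y)=k$ by (a). Lemma~\ref{l:gap}, with
  $(y,x,\beta)$ in place of $(x,w,\alpha)$, shows that $y$ is a fork and a
  leaf.

  Suppose that $xw$ is multiple. By~\ref{t3}, $y$ is light for $x$, so
  $d(x)=k$. The cycle formed by $x$ and the path of $T$ from $y$ to $w$ is
  even by~\ref{t2}, and only its vertex $x$ misses colour 1. By
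  Lemma~\ref{l:parity} it contains a fork, which must be $w$
  by~\ref{t2}. So $w$ is heavy for $x$, and by~\ref{t3} $xy$ is not
  multiple. Thus $k-1$ edges join $w$ to $x$ and $d(w)\ge k+1$, which is
  impossible.
\end{proof}

\begin{theorem}
  \label{th:tame}
  The line graph of a tame multigraph is good.
\end{theorem}

\begin{proof}
  Since tameness passes to subgraphs, it is enough to show that the
  colouring of Section~\ref{s:prop} is optimal when $H$ is tame. Let $k$
  be the maximum degree of $H$. If $k\le2$, then $L(H)$ is a path or a
  cycle. The colours 1 and 2 alternate along it, except that the last
  vertex of an odd cycle receives colour 3, and this is optimal.

  Let $k\ge3$. We show that only $k$ colours are used. Otherwise, by the
  greedy property, some edge $xy$ has colour $k+1$. By
  Lemma~\ref{l:end}(b), we may assume that $x$ is a fork and a leaf. Let
  $w_1,\dots,w_m$ be its neighbours, where $m\ge3$, and let $S$ be the
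  smallest subtree of $T\setminus x$ that contains them. Any two of the
  $w_i$ are the neighbours of $x$ along some cycle. So by
  Lemma~\ref{l:near} they are all light for $x$, and therefore they are
  exactly the vertices of degree 1 in $S$. The other vertices of $S$ are
  not leaves of $T$, so they have colour 1.

  \begin{claim}
    \label{c:spider}
    Exactly one vertex $x'$ has degree at least 3 in $S$.
  \end{claim}

  There is at least one, as $m\ge3$. Suppose that $x'$ and $x''$ are two
  of them, and let $P$ be the path of $S$ between them. Leaving $x'$ by
  two edges of $S$ that are not in $P$, and continuing in $S$ to
  neighbours of $x$, we obtain two paths $Q_1,Q_2$ from $x'$ to $x$.
  Define $Q_3,Q_4$ from $x''$ to $x$ in the same way. Apply~\ref{t5} to
  the theta with paths $Q_1$, $Q_2$, $P\cup Q_3$: since $x''$ is a fork,
  $Q_3$ is odd. Apply it to the theta with paths $Q_3$, $Q_4$,
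  $P\cup Q_1$: since $x'$ is a fork, $Q_3$ is even. This contradiction
  establishes the claim.

  \smallskip
  So $S$ and $x$ form internally disjoint paths $P_1,\dots,P_m$ from $x$
  to $x'$, with $w_i\in P_i$. For $i\neq j$, the cycle
  $C_{ij}=P_i\cup P_j$ is even by~\ref{t5}. It contains the forks $x$ and
  $x'$, so by~\ref{t1} and~\ref{t2} none of its edges is multiple. Hence
  $d(x)=m$ and each $w_i$ has degree 2.

  By Lemma~\ref{l:end}(a), $m=k$, and $x$ misses a colour $\alpha\le k$
  that appears on an edge $yz$. We have $d(y)=2$, and $d(z)=2$ by
  Lemma~\ref{l:near}. So $yz$ meets just one edge besides the edge $xy$ of
  colour $k+1$, and $\alpha\in\{1,2\}$. Since $d(x')\le k=m$, every edge
  at $x'$ lies on one of the paths $P_i$. We may assume that its edge of
  colour 1 lies on $P_1$.

  \smallskip
  \noindent{\bf Case 1:} $\alpha=1$.

  Every $w_i$ has colour 1, so $x$ is the only vertex of $C_{ij}$ that
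  misses 1. By Lemma~\ref{l:parity}, some vertex $s_{ij}$ at odd distance
  from $x$ escapes from $C_{ij}$. As $x'$ does not escape from $C_{12}$,
  the fork $s_{12}$ is an internal vertex of $P_1$ or $P_2$. By~\ref{t5},
  all the paths $P_i$ are even, and so no $s_{ij}$ equals $x'$. Thus among
  any two of $P_1,P_2,P_3$, one has a fork as an internal vertex. At least
  two of them then have one, contrary to~\ref{t5}.

  \smallskip
  \noindent{\bf Case 2:} $\alpha=2$.

  Let $xw_j$ be the edge of colour 1 at $x$, and choose $i\ne j$ with
  $1\in\{i,j\}$. The edge $xw_i$ has colour at least 3, so the other edge
  at $w_i$ has colour 2 by the greedy property. Hence $w_i$ is the only
  vertex of $C_{ij}$ that misses 1. By Lemma~\ref{l:parity}, some vertex
  at odd distance from $w_i$, and so at even distance from $x$, escapes
  from $C_{ij}$. It is neither $x$ nor $x'$, whose edges of colour 1 lie
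  on $C_{ij}$. So it is a fork that is internal to $P_i$ or $P_j$ and at
  even distance from $x$, contrary to~\ref{t5}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{s:proof}

We begin with the known reduction to line graphs. In its proof, the first
part corresponds to \cite[Lemma~4.2]{AGM18} and the second
to~\cite{KKM95}.

\begin{lemma}[see \cite{AGM18,KKM95}]
  \label{l:root}
  A connected graph $G$ with no induced claw and no induced gem is a
  cograph or the line graph of a connected triangle-free multigraph.
\end{lemma}

\begin{proof}
  No neighbourhood $N(v)$ contains an induced $P_4$ or three pairwise
  non-adjacent vertices.

  Suppose first that for some induced cycle $Z$ of length 4, the set $D$
  of vertices adjacent to all of $Z$ is non-empty. Let $h\in D$. Let
  $v\notin D\cup Z$ have a neighbour in $Z$, and write $Z=abcd$ so that
  $v$ is adjacent to $a$ but not to $b$. Then $v$ is adjacent to $d$, as
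  there is no claw at $a$. It is adjacent to $h$, as otherwise $vdhb$ is
  an induced $P_4$ in $N(a)$. If some vertex has no neighbour in $Z$, then
  by connectivity one such vertex is adjacent to a vertex $u\notin Z$ that
  has a neighbour in $Z$. There is no claw at $u$, so we can write
  $Z=abcd$ with $u$ adjacent to $a$ but not to $c$ or $d$. Then $uadc$ is
  an induced $P_4$ in $N(h)$, a contradiction. So all edges between $D$
  and $V(G)\setminus D$ are present. Each of these two sets lies in a
  neighbourhood and induces a cograph, hence $G$ is a cograph.

  Suppose now that no neighbourhood contains an induced cycle of length 4.
  We show that each vertex $v$ is in at most two maximal cliques. We may
  assume that $N(v)$ contains non-adjacent vertices $a$ and $b$. Partition
  $N(v)$ into the set $K$ of common neighbours of $a$ and $b$, the set $A$
  consisting of $a$ and its neighbours outside $K$, and the set $B$
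  defined likewise for $b$. The sets $A$ and $B$ are cliques because there
  is no claw, and $K$ is a clique by our assumption. A non-edge between
  $a'\in A$ and $c\in K$ would give an induced path $a'acb$, and an edge
  between $a'\in A$ and $b'\in B$ would give an induced path $aa'b'b$. By
  symmetry, the maximal cliques of $G[N(v)]$ are $A\cup K$ and $B\cup K$.

  Let $H$ have a vertex for each maximal clique of $G$. Represent each
  $v\in V(G)$ by an edge joining its two maximal cliques, or by a pendant
  edge at its only maximal clique. Then $H$ is connected and $G=L(H)$.
  Three pairwise adjacent vertices of $G$ lie in a maximal clique, so the
  corresponding edges have a common end. Hence $H$ has no triangle.
\end{proof}

\begin{lemma}
  \label{l:istame}
  Let $H$ be a connected triangle-free multigraph. If $L(H)$ is not a
  cograph and has no induced obstruction, then $H$ is tame.
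\end{lemma}

\begin{proof}
  No $R_i$, nor $R_{11}^*$, is a subgraph of $H$, even with the two
  vertices of degree 1 of a tail identified. An induced $P_4$ in $L(H)$
  shows that $H$ has at least five vertices. We check the five conditions,
  taking \ref{t3} before \ref{t2}.

  \smallskip
  \ref{t1}. Suppose that an edge $xy$ between two forks lies on a cycle. A
  shortest such cycle has no chord, so $x$ and $y$ have neighbours outside
  it. These are distinct, as $H$ is triangle-free, and we obtain $R_2$. So
  there is no such edge. In particular \emph{no cycle of $H$ has a chord},
  and a fork on a cycle always has a neighbour outside that cycle.

  Suppose that $x,m,y$ are consecutive on a cycle $C$, and that $x$ and
  $y$ have neighbours $x'$ and $y'$ outside $C$. If $x'\ne y'$, we obtain
  $R_3$. If $x'=y'$ and $|C|=4$, we obtain $R_4$. If $x'=y'$ and
  $|C|\ge5$, then the cycle $xmyx'$ and the two other edges of $C$ at $x$
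  and $y$ form $R_3$.

  \smallskip
  \ref{t3}. Suppose that $xw$ is multiple, that $w'\ne x$ is a neighbour
  of $w$, and that a neighbour $u\ne w$ of $x$ has two edges $p,q$ not
  incident with $x$. As $H$ is triangle-free, $u\neq w'$ and neither $p$
  nor $q$ is incident with $w$. If neither is incident with $w'$, we
  obtain $R_{11}^*$. If exactly one is, we obtain $R_6$. If both are, then
  two opposite edges of the cycle $xww'u$ are multiple. Some edge joins
  this cycle to a fifth vertex, and again we obtain $R_6$.

  \smallskip
  \ref{t2}. Let $uv$ be a multiple edge of a cycle. The cycle is even,
  since $R_1$ is excluded. By~\ref{t3}, a fork of the cycle outside
  $\{u,v\}$ is adjacent to neither $u$ nor $v$, so it yields $R_5$.

  \smallskip
  \ref{t4}. Let $x$ be a fork on a cycle $C$, and let $u$ be heavy for
  $x$. By Lemma~\ref{l:near}, $xu$ lies on no cycle, so deleting the edges
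  between $x$ and $u$ separates $u$ from $x$. Hence $xu$ and two further
  edges at $u$ form a tail at $x$ (possibly with its two last vertices
  identified), whose vertices other than $x$ lie on the side of $u$. If
  $C$ is odd, we obtain $R_{11}$. If $C$ is even and has another fork at
  even distance from $x$, then this distance is at least 3 by~\ref{t1},
  and we obtain $R_{12}$.

  \smallskip
  \ref{t5}. Any two vertices of a theta lie on one of its cycles. So
  by~\ref{t1} its forks, which include its ends, are pairwise at distance
  at least 3 in it. Moreover, since cycles have no chords, every internal
  fork has a neighbour outside the theta. Two internal forks have no
  common neighbour outside the theta, as they would then be at distance 2
  along a cycle. Now the exclusion of $R_7$ shows that the paths have the
  same parity. The exclusion of $R_8$ and $R_9$ shows that an internal
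  fork cuts its path into two odd paths. The exclusion of $R_{10}$ shows
  that only one path can have internal forks.
\end{proof}

It remains to examine the obstructions themselves.

\begin{lemma}
  \label{l:bad}
  Every obstruction is bad.
\end{lemma}

\begin{proof}
  Each $R_i$ has an edge colouring with three colours. This is clear for
  $K_{2,3}$ and for a cycle. In a theta with paths of length at least 3,
  start by colouring the three edges at each end. In a cycle with a
  doubled edge, start by giving colours 1 and 2 to the parallel edges and
  colour 3 to the two edges that meet them. All remaining edges of $R_i$
  can then be added so that each meets at most two coloured edges.

  We now give connected orders that use colour 4. To \emph{follow} a path
  means to colour its edges consecutively; on reaching an internal vertex
  that carries a pendant edge, we colour the pendant edge before going on.
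  As long as we move to new vertices through vertices of degree 2, the
  colours are $1,2,1,2,\dots$ if the first one is 1, and $c,1,2,1,\dots$
  if the first one is $c\neq1$. If we reach a vertex carrying a pendant
  edge by an edge of colour 2, then the pendant edge gets 1 and the next
  edge gets~3.

  \begin{itemize}[itemsep=2pt]
  \item $R_1$. Follow the even path between the ends of the doubled edge.
    Its first and last edges get 1 and 2, so the parallel edges get 3
    and~4.
  \item $R_2$. Let $x,y$ carry the pendant edges, and let $P$ be the path
    of the cycle from $x$ to $y$ other than $xy$. Give colours 1 and 2 to
    the pendant edge at $x$ and the first edge of $P$, in the order that
    will give colour 2 to the last but one edge of $P$. Then $xy$ gets 3
    and the pendant edge at $y$ gets 1. Follow $P$; its last edge gets~4.
  \item $R_3$. Let $x,m,y$ be consecutive, with pendant edges at $x$ and
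    $y$, and let $P$ be the path from $x$ to $y$ that avoids $m$. Colour
    the pendant edge at $x$, the first edge of $P$, the edge $xm$, the
    rest of $P$, and the pendant edge at $y$. Now $xm$ has colour 3 and
    $y$ has colours 1 and 2, so $my$ gets~4.
  \item $R_4$. Colour the three edges at a vertex of degree 3. Their
    continuations, in the same order, get 2, 1 and 4.
  \item $R_5$, $R_6$. Colour the pendant edge. From its end on the cycle,
    follow the odd path to one end of the doubled edge, then the even path
    to the other end. These paths finish with colours 2 and 1, so the
    parallel edges get 3 and~4.
  \item $R_7,\dots,R_{10}$. Let $x',x$ be the ends of the theta. In $R_7$,
    let $P$ be the path whose parity differs from that of the other two.
    In $R_8$ and $R_9$, let $P$ be the path carrying the pendant edge, and
    choose $x'$ at even distance from it along $P$. In $R_{10}$, let $P$
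    be the path with no pendant edge. Colour the three edges at $x'$,
    starting with the one in $P$, and follow each path up to its last but
    one edge. These three edges get the same colour: it is 1 in $R_8$, in
    $R_{10}$, and in $R_7$ when $P$ is even, and it is 2 otherwise. The
    three edges at $x$ avoid this colour, so the last one gets~4.
  \item $R_{11}$, $R_{12}$. Colour the tail so that its edge at the cycle
    gets 3, and follow the cycle from there. The first edge gets 1 and the
    last but one gets 2, so the last gets~4. \qedhere
  \end{itemize}
\end{proof}

\begin{lemma}
  \label{l:minimal}
  Every proper induced subgraph of an obstruction is good.
\end{lemma}

\begin{proof}
  A proper induced subgraph of the gem is a cograph or a $P_4$, so it is
  good. Every other obstruction is $L(R)$, where $R$ is $R_{11}^*$ or a
  triangle-free $R_i$. By Theorem~\ref{th:tame}, it is enough to check
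  that deleting any edge from $R$ leaves a tame multigraph.

  For $R_2$, $R_3$, $R_4$ and $R_{11}$, what remains is a simple graph
  with no cycle or with at most one fork, and so it is tame. In
  $R_7,\dots,R_{10}$ only \ref{t5} fails, and its failure requires the
  theta and all the pendant edges. In $R_{12}$ only \ref{t4} fails, and
  its failure requires the cycle and all three forks, hence all the edges.

  Each of $R_1$, $R_5$, $R_6$ and $R_{11}^*$ has at most one fork, and no
  fork on an odd cycle, so \ref{t1}, \ref{t4} and \ref{t5} hold. A failure
  of \ref{t2} requires the cycle, both parallel edges and, when the cycle
  is even, the pendant edge, hence all the edges. Condition \ref{t3} holds
  in $R_1$ and $R_5$. Its failure requires six edges, which is the number
  of edges of $R_6$ and of $R_{11}^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $G$ be claw-free. If it has an induced obstruction, it is bad by
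  Lemma~\ref{l:bad}. Otherwise it has no induced gem, and by
  Lemmas~\ref{l:root} and~\ref{l:istame} each of its components is a
  cograph or the line graph of a tame multigraph. So $G$ is good by
  Theorems~\ref{th:cograph} and~\ref{th:tame}.

  The obstructions are claw-free, and they are minimally bad by
  Lemmas~\ref{l:bad} and~\ref{l:minimal}. Conversely, a minimally bad
  claw-free graph has an induced obstruction by the first part, and is
  equal to it since that obstruction is bad.
\end{proof}

\section{Conclusion}

The proof also describes the class directly: a connected claw-free graph
is good if and only if it is a cograph or the line graph of a tame
multigraph. Le and Trotignon~\cite{LT18} ask whether all minimally bad
graphs, claw-free or not, have chromatic number 3. Our argument relies on
the passage to line graphs, and does not address this question.

\end{document}
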